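\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\vm}{\vec m}
\newcommand{\vn}{\vec n}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\bM}{\mathbb M}
\newcommand{\sG}{\mathsf G}
\newcommand{\sD}{\mathsf D}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\LARGE\bf The steady state and current of the boundary-driven\\[4pt] q-Hahn process for arbitrary spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
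\end{center}
\vspace{1em}

\begin{abstract}
We determine the steady state of the q-Hahn process with integrable reservoirs for every spin and all values of the boundary parameters. To our knowledge it was previously known only at spin $1/2$, where the process is the multiparticle asymmetric diffusion model (MADM). The occupation probabilities are explicit sums of positive terms. Their stationarity follows from a matrix product algebra, which also solves a larger family of reservoirs with two free parameters at each end. The normalisation turns out to be a Bailey chain, and this gives the exact current as a ratio of two single series. Finally, we show that a long chain is in a product state fixed by the left reservoir, apart from an exponentially localised layer at the right end.
\end{abstract}

\section{Introduction}
The q-Hahn process is a lattice gas without exclusion in which clusters of particles hop between neighbouring sites. It goes back to Povolotsky \cite{Pov}, and the version with jumps in both directions is due to Barraquand and Corwin \cite{BC}. The rates depend on an asymmetry parameter $q$ and on $\nu=q^{2s}$, where $s>0$ is the spin of the associated non-compact XXZ chain \cite{F19}. At $s=1/2$ one recovers the multiparticle asymmetric diffusion model (MADM) of Sasamoto and Wadati \cite{SW}. Integrable reservoirs for general spin were proposed by Frassek \cite{F22}.

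The symmetric limit $q\to1$ is the open harmonic process \cite{FGK}. Its steady state is known in closed form \cite{FG}, as a mixture of product measures \cite{CFGGT,CFFGR} governed by a hidden process \cite{GRT}, and as a matrix product \cite{F25}. For $q<1$, Frassek and Sz\'ecs\'enyi \cite{FS} solved the case $s=1/2$ by nested Jackson integrals, and asked for a formulation in terms of the matrix product ansatz \cite{DEHP}. Recently van Tol \cite{vT} showed that the site-by-site splitting of the generator behind these solutions holds for a large class of zero-range processes, and applied it to harmonic models and to new models with shocks. Vertex models on a strip with finite-dimensional higher spin were solved in \cite{Yang}. We are not aware of a solution of the open q-Hahn process with $q<1$ and $s\neq1/2$.

Here we solve this process for all $s>0$. We keep the mixture ansatz of \cite{CFGGT,CFFGR,FS}, and the passage from nested integrals to a matrix product follows the idea of \cite{F25}. The new input is a pair of exchange relations for a q-beta functional. They contain more parameters than the model requires, which lets us treat a larger family of reservoirs as well. The result also adds to the MADM case: the formula of \cite{FS} takes the form $0/0$ on $N$ lines in parameter space, whereas ours is a sum of positive terms everywhere.

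The process and its reservoirs are defined in Section~\ref{sec:model}. The main result, Theorem~\ref{thm:main}, is stated in Section~\ref{sec:result} and proved in Section~\ref{sec:proof}. Section~\ref{sec:current} treats the equilibrium line and its generalisations, and derives the exact current from them. Long chains are the subject of Section~\ref{sec:long}, and we conclude in Section~\ref{sec:con}. The appendices contain the q-series identities that we quote, the analysis of the reservoirs and the reduction to the MADM.

\section{The boundary-driven q-Hahn process}\label{sec:model}
Throughout, $0<q,\nu<1$. These parameters are called $\gamma$ and $\mu$ in \cite{F22}. We write $(x)_n=\prod_{k=0}^{n-1}(1-xq^k)$ and $(x,y)_n=(x)_n(y)_n$, and for $0<\ka<1$ we set
\begin{equation}\label{eq:wA}
w_\ka(n)=\frac{(\ka)_n}{(q)_n},\qquad A_\ka(t)=\sum_{n\ge0}w_\ka(n)t^n=\frac{(\ka t)_\infty}{(t)_\infty},\qquad \varphi_\ka(m,k)=\frac{w_\ka(m-k)}{(1-q^k)\,w_\ka(m)}\,.
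\end{equation}
The index is omitted when $\ka=\nu$. Note that $(\ka)_\infty\le w_\ka(n)\le1/(q)_\infty$, so that $\varphi_\ka$ is bounded.

\subsection{The process}
A configuration is a vector $\vm\in\mathbb N_0^N$, and $\delta_i$ denotes the $i$th unit vector. The generator is $\mathcal L=\mathcal L_L+\sum_{i=1}^{N-1}\mathcal L_{i,i+1}+\mathcal L_R$, where
\begin{equation}\label{eq:bulk}
\begin{split}
\mathcal L_{i,i+1}f(\vm)={}&\sum_{k=1}^{m_i}\varphi(m_i,k)\big[f(\vm-k\delta_i+k\delta_{i+1})-f(\vm)\big]\\
&+\sum_{k=1}^{m_{i+1}}\nu^k\varphi(m_{i+1},k)\big[f(\vm+k\delta_i-k\delta_{i+1})-f(\vm)\big]\,.
\end{split}
\end{equation}
The terms $\mathcal L_L$ and $\mathcal L_R$ change $m_1$ and $m_N$ with rate matrices $Q_L$ and $Q_R$. The reservoirs of \cite{F22}, which we call \emph{standard}, have parameters $0<a,b<1$ and rates
\begin{equation}\label{eq:standard}
\begin{aligned}
Q_L(m,m+k)&=\frac{a^k}{1-q^k},&\qquad Q_L(m,m-k)&=\nu^k\varphi(m,k),\\
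Q_R(m,m+k)&=\frac{b^k}{1-q^k},& Q_R(m,m-k)&=\varphi(m,k)\,.
\end{aligned}
\end{equation}
Up to a rescaling of time, the model of \cite{FS} is the case $\nu=q$, $a=\beta_L$, $b=q\beta_R$ with $\beta_L,\beta_R<1$.

\subsection{Reservoirs with two parameters}
We enlarge \eqref{eq:standard} by parameters $0<\ka_L<1$ and $\nu b<\ka_R<1$. Put $\theta=\nu/\ka_R$ and
\begin{equation}
E_L(u)=\frac{(\ka_Lu,\nu au)_\infty}{(qu,\ka_Lau)_\infty},\qquad E_R(u)=\frac{(\ka_Ru,\theta bu)_\infty}{(qu,bu)_\infty}\,.
\end{equation}
Let $(y,\zeta,E)$ stand for $(a,a/\ka_L,E_L)$ at the left end and for $(b,b,E_R)$ at the right end. For $n<m$ we define
\begin{equation}\label{eq:general}
Q_{L,R}(n,m)=\frac{w(m)}{w(n)}\,y^{m-n}\sum_{j\ge0}\frac{q^{jm}}{E(q^j)}\,[u^n]\frac{E(u)}{1-q^{-j}u},\qquad
Q_{L,R}(m,n)=\frac{w(n)\zeta^n}{w(m)\zeta^m}\,Q_{L,R}(n,m)\,,
\end{equation}
where $[u^n]$ extracts a Taylor coefficient. The diagonal entries are fixed by requiring zero row sums.

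\begin{proposition}\label{prop:res}
The rates \eqref{eq:general} are positive, and the total rate out of the state $m$ is $O(m+1)$. For $\ka_L=\ka_R=\nu$ they coincide with \eqref{eq:standard}.
\end{proposition}
The proof is given in Appendix~\ref{app:res}. A reader interested only in the standard reservoirs may set $\ka_L=\ka_R=\nu$ and skip that appendix.

\subsection{Stationarity condition}\label{sec:stat}
Let $Q(\vn,\vm)$ be the matrix of $\mathcal L$ and let $|\vm|=\sum_im_i$. Suppose that a non-zero real function $\tilde\mu$ satisfies
\begin{equation}\label{eq:stat}
\sum_{\vn}\tilde\mu(\vn)\,Q(\vn,\vm)=0\quad\text{for all }\vm,\qquad\text{and}\qquad |\tilde\mu(\vm)|\le Cr^{|\vm|}\quad\text{for some }r<1\,.
\end{equation}
Then the process is non-explosive and positive recurrent, and $\tilde\mu$ is a multiple of its unique stationary distribution. Indeed, the exit rates are $O(|\vm|+1)$, so $\eta(\vm)=\tilde\mu(\vm)|Q(\vm,\vm)|$ is summable. It is invariant for the irreducible jump chain $P$. The inequality $|\eta|\le|\eta|P$ is an equality because both sides have the same mass. Hence $P$ is positive recurrent and $\eta$ is a multiple of its invariant law, which implies the claim \cite{Norris}.

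\section{Stationary measure for arbitrary spin}\label{sec:result}
The building blocks are the q-negative binomial weights
\begin{equation}
p_m(t)=\frac{w(m)\,t^m}{A(t)},\qquad \sum_{m\ge0}p_m(t)=1\,.
\end{equation}
In the MADM their parameter $t$ is averaged with a Jackson integral. We replace this integral by the linear functional
\begin{equation}\label{eq:M}
\cM^{x,\ka}_{y,\si}[t^n]=\sum_{j=0}^n\frac{w_\si(j)\,w_\ka(n-j)}{w_{\ka\si}(n)}\,x^jy^{n-j},\qquad 0<\ka,\si<1\,.
\end{equation}
It is a normalised form of the q-beta integral of Andrews and Askey \cite{AA}, with weight $(qt/x,qt/y)_\infty/(\ka t/x,\si t/y)_\infty$, but we only use the moments \eqref{eq:M}. The right-hand side is a homogeneous polynomial of degree $n$ whose coefficients are positive and have sum $O(n+1)$. Therefore $\cM$ extends continuously to functions holomorphic in a disc centred at $0$ that contains $x$ and $y$, and the result is holomorphic in $x$ and $y$.

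We attach to the $N+1$ bonds of the chain the parameters $\ka_0=\ka_L$, $\ka_1=\dots=\ka_{N-1}=\nu$ and $\ka_N=\ka_R$. With $t_0=a$ we define
\begin{equation}\label{eq:nested}
\bM=\cM_1\circ\cM_2\circ\dots\circ\cM_N,\qquad \cM_i=\cM^{t_{i-1},\,\ka_{i-1}}_{\nu^{N-i}b,\;\nu^{N-i}\ka_R}\quad\text{acting on }t_i\,,
\end{equation}
and
\begin{equation}
W_i(t)=A_{\ka_{i-1}}(t)\,A_{\ka_i}(\nu t/\ka_i),\qquad \varrho=\min(1,\ka_R/\nu)\,.
\end{equation}
The $W_i$ are holomorphic for $|t|<\varrho$, and $b<\varrho$ by assumption.

\begin{theorem}\label{thm:main}
Let $N\ge1$, let $q,\nu,a,b,\ka_L\in(0,1)$ and let $\nu b<\ka_R<1$. The process is non-explosive and has a unique stationary distribution $\mu_N$. If $a<\varrho$, which always holds for the standard reservoirs, then
\begin{equation}\label{eq:main}
\mu_N(\vm)=\frac1{Z_N}\,\bM\Big[\prod_{i=1}^NW_i(t_i)\,p_{m_i}(t_i)\Big],\qquad Z_N=\bM\Big[\prod_{i=1}^NW_i(t_i)\Big]\ge1\,.
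\end{equation}
If $a\ge\varrho$, then $\mu_N(\vm)$ is the meromorphic continuation of \eqref{eq:main} in $a$, which has no pole on $(0,1)$.
\end{theorem}

For the standard reservoirs $W_i=A^2$. Expanding the remaining factor $A(t_i)$ and inserting \eqref{eq:M} gives, for all $0<a,b<1$,
\begin{equation}\label{eq:positive}
\mu_N(\vm)=\frac1{Z_N}\sum_{\vn,\vec\jmath}a^{j_1}\prod_{i=1}^N\frac{w(m_i)\,w(n_i)\,w(k_i)\,w_{\nu^{N-i+1}}(j_i)}{w_{\nu^{N-i+2}}(j_i+k_i)}\,\big(\nu^{N-i}b\big)^{k_i}\,.
\end{equation}
Here $k_i=m_i+n_i+j_{i+1}-j_i$ with $j_{N+1}=0$, and the sum runs over all $\vn,\vec\jmath\in\mathbb N_0^N$ for which every $k_i\ge0$. All terms are positive. The steady state is thus one layer of a two-layer measure that is symmetric in $\vm$ and $\vn$, as happens for polymers on a strip \cite{BCY}.

At $\nu=q$ we have $W_i(t)p_m(t)=t^m/(1-t)$. We show in Appendix~\ref{app:madm} that the nested Jackson integral of \cite{FS} equals
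\begin{equation}\label{eq:madm}
\int_{\beta_L}^{q\beta_R}\!\mathrm d_qt_1\int_{t_1}^{q\beta_R}\!\mathrm d_qt_2\cdots\int_{t_{N-1}}^{q\beta_R}\!\mathrm d_qt_N\,F=\prod_{k=1}^N\frac{(1-q)(q^k\beta_R-\beta_L)}{1-q^k}\;\bM[F]\,.
\end{equation}
So Theorem~\ref{thm:main} contains the result of \cite{FS}. It also covers the lines $\beta_L=q^k\beta_R$, $1\le k\le N$, on which the integral \eqref{eq:madm} vanishes identically.

\section{Proof of stationarity}\label{sec:proof}
We first establish two algebraic properties of $\cM$. We then let the generator act on products of the weights $p_m(t)$, and combine both steps in a matrix product algebra. Until Section~\ref{sec:cont} we assume $a<\varrho$.

\subsection{Two exchange relations}
Fix $0<\ka,\si<1$ and write $\cM=\cM^{x,\ka}_{y,\si}$. We introduce two operators on polynomials in $t$,
\begin{equation}
\cC_{x,\ka}\,t^n=\sum_{k=1}^n\varphi_\ka(n,k)\big(x^kt^{n-k}-\ka^kt^n\big),\qquad
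\cD_{y,\si}\,t^n=\sum_{k=1}^n\varphi_\si(n,k)\big(y^kt^{n-k}-t^n\big)\,.
\end{equation}
They are q-analogues of the hidden generators of \cite{GRT}. Let $\Phi(t)=\sum_{k\ge1}t^k/(1-q^k)=-t\partial_t\log(t)_\infty$. As power series in $\la$, the definitions of $\cM$, $\cC$ and $\cD$ read
\begin{align}
\cM[A_{\ka\si}(\la t)]&=A_\si(\la x)A_\ka(\la y)\,,\label{eq:genM}\\
\cC_{x,\ka}A_\ka(\la t)&=\big(\Phi(\la x)-\Phi(\ka\la t)\big)A_\ka(\la t)\,,\label{eq:genC}\\
\cD_{y,\si}A_\si(\la t)&=\big(\Phi(\la y)-\Phi(\la t)\big)A_\si(\la t)\,.\label{eq:genD}
\end{align}
The natural bases are
\begin{equation}
g_m=\prod_{k=0}^{m-1}(x-\ka q^kt),\qquad h_n=\prod_{k=0}^{n-1}(t-q^ky)\,.
\end{equation}

\begin{lemma}\label{lem:basis}
We have
\begin{equation}\label{eq:I}
\cM[g_mh_n]=I_{m,n}:=\frac{(\ka)_m(\si)_n}{(\ka\si)_{m+n}}\prod_{k=0}^{m+n-1}(x-\ka q^ky)\,.
\end{equation}
Moreover, $g_m$ is an eigenfunction of $\cC_{x,\ka}$, $h_n$ is an eigenfunction of $\cD_{y,\si}$, and
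\begin{equation}\label{eq:comm}
[\cC_{x,\ka},t]\,g_m=\frac{g_{m+1}}{1-\ka q^m},\qquad [\cD_{y,\si},t]\,h_n=-\frac{h_{n+1}}{1-\si q^n}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\cM'$ be the functional with $\cM'[h_n]=I_{0,n}$. Expand $A_{\ka\si}(\la t)$ in the $h_n$ by the q-Gauss sum \eqref{eq:gauss}, apply $\cM'$, and resum by \eqref{eq:gauss} with $(\tau,t,y)$ replaced by $(\si,x,\ka y)$. This gives
\[
\cM'[A_{\ka\si}(\la t)]=A_{\ka\si}(\la y)\frac{A_\si(\la x)}{A_\si(\ka\la y)}=A_\si(\la x)A_\ka(\la y)\,,
\]
so $\cM'=\cM$, which is the case $m=0$ of \eqref{eq:I}. Next,
\[
g_{m+1}h_n+\ka q^mg_mh_{n+1}=(x-\ka q^{m+n}y)\,g_mh_n\,.
\]
The numbers $I_{m,n}$ obey the same recursion, since $(1-\ka q^m)+\ka q^m(1-\si q^n)=1-\ka\si q^{m+n}$. Induction on $m$ proves \eqref{eq:I}.

The moments \eqref{eq:M} are rational in $\si$ and regular at $\si=1$, where $\cM[f]=f(y)$. Differentiating \eqref{eq:genM} at this point and comparing with \eqref{eq:genC} gives $\partial_\si\cM[f]=-(\cC_{x,\ka}f)(y)$. Similarly, put $x=\ka z$ with $z$ fixed. At $\ka=1$ we find $\cM[f]=f(z)$ and, by \eqref{eq:genD}, $\partial_\ka\cM[f]=-(\cD_{y,\si}f)(z)$. Differentiating $I_{m,0}$ and $I_{0,n}$ in the same way yields
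\[
\cC_{x,\ka}\,g_m=-\sum_{k=0}^{m-1}\frac{\ka q^k}{1-\ka q^k}\;g_m,\qquad \cD_{y,\si}\,h_n=-\sum_{k=0}^{n-1}\frac1{1-\si q^k}\;h_n\,.
\]
Now \eqref{eq:comm} follows from $\ka q^mt\,g_m=xg_m-g_{m+1}$ and $t\,h_n=h_{n+1}+q^ny\,h_n$.
\end{proof}

In commutators, a function stands for the operator of multiplication by it.

\begin{lemma}\label{lem:ex}
For polynomials $f,g,h$ in one variable and $F$ in two variables,
\begin{align}
\cM\big[h\;[\cC_{x,\ka},f]\,g\big]&=-\cM\big[g\;[\cD_{y,\si},f]\,h\big]\,,\label{eq:ex1}\\
\cM\big[\,[\cD_{\ka t,\ka},f(x)]\,F(x,t)\big]&=[\cD_{\ka y,\ka\si},f(x)]\;\cM[F(x,t)]\,.\label{eq:ex2}
\end{align}
In \eqref{eq:ex2} both operators $\cD$ act on the variable $x$, while $\cM$ acts on $t$.
\end{lemma}
\begin{proof}
By the Leibniz rule for commutators, each identity holds for $f_1f_2$ once it holds for $f_1$ and $f_2$. It therefore suffices to take $f(t)=t$ in \eqref{eq:ex1} and $f(x)=x$ in \eqref{eq:ex2}.

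For $g=g_m$ and $h=h_n$, equation \eqref{eq:comm} turns \eqref{eq:ex1} into $I_{m+1,n}/(1-\ka q^m)=I_{m,n+1}/(1-\si q^n)$, which is clear from \eqref{eq:I}.

For \eqref{eq:ex2} take $F=g_mh_n$. These products span the polynomials in $x$ and $t$. As a function of $x$, the polynomial $g_m$ is the $m$th eigenfunction of $\cD_{\ka t,\ka}$, and $I_{m,n}$ is a multiple of the $(m+n)$th eigenfunction of $\cD_{\ka y,\ka\si}$. By \eqref{eq:comm}, both sides equal $-I_{m+1,n}/(1-\ka q^m)$.
\end{proof}

Like $\cM$, the operators $\cC$ and $\cD$ send $t^n$ to a homogeneous polynomial of degree $n$ whose coefficients have absolute sum $O(n+1)$. They are therefore continuous on holomorphic functions when all variables lie in a common disc centred at $0$. By density, Lemma~\ref{lem:ex} extends to such functions.

\subsection{Action on product states}
Let $Q_2$ be the rate matrix of a bond \eqref{eq:bulk}. We claim that
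\begin{equation}\label{eq:actbulk}
\sum_{n,n'}p_n(x)p_{n'}(t)\,Q_2(nn',mm')=\frac{\big([\cD_{\nu t,\nu},p_m]A\big)(x)}{A(x)}\,p_{m'}(t)+p_m(x)\,\frac{\big([\cC_{x,\nu},p_{m'}]A\big)(t)}{A(t)}\,.
\end{equation}
This is the site-by-site splitting of \cite{FS,vT}, written with commutators. To check it, multiply by $\la^m\la'^{\,m'}$ and sum over $m,m'$. On the left use
\begin{equation}\label{eq:shift}
p_{m+k}(t)\,\varphi(m+k,k)=p_m(t)\,\frac{t^k}{1-q^k}\,,
\end{equation}
and on the right use \eqref{eq:genC} and \eqref{eq:genD}. Both sides become
\[
\frac{A(\la x)A(\la't)}{A(x)A(t)}\Big(\Phi(\la'x)-\Phi(\la x)+\Phi(\nu\la t)-\Phi(\nu\la't)\Big)\,.
\]
For the reservoirs put $U_L(t)=A_{\ka_L}(t)$ and $U_R(t)=A_{\ka_R}(\theta t)$. Then
\begin{equation}\label{eq:actres}
\sum_np_n\,Q_L(n,m)=\frac{[\cC_{a,\ka_L},p_m]\,U_L}{U_L},\qquad \sum_np_n\,Q_R(n,m)=\frac{[\cD_{b,\ka_R},p_m]\,U_R}{U_R}\,,
\end{equation}
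with locally uniform convergence for $|t|<1$ and $|t|<\varrho$, respectively. For the standard reservoirs this is the same computation as above. The general case is proved in Appendix~\ref{app:res}.

\subsection{The matrix product algebra}
The auxiliary space is $\bigoplus_{l\ge0}\cO_l$, where each $\cO_l$ is a copy of the space of holomorphic functions on $|t|<\varrho$. The weights $p_m$ act by multiplication. For $f\in\cO_l$ we define
\begin{equation}\label{eq:ops}
\begin{aligned}
(\sG f)(x)&=A(x)\,\cM^{x,\nu}_{\nu^lb,\,\nu^l\ka_R}[Af]\ \in\cO_{l+1},&\qquad \sD f&=\cD_{\nu^lb,\,\nu^l\ka_R}f\ \in\cO_l,\\
\langle L|f&=\cM^{a,\ka_L}_{\nu^lb,\,\nu^l\ka_R}[U_Lf],& |R\rangle&=U_R\ \in\cO_0\,.
\end{aligned}
\end{equation}
The numerator of \eqref{eq:main} is then the matrix product
\begin{equation}\label{eq:mpa}
\tilde\mu(\vm)=\langle L|\,p_{m_1}\,\sG\,p_{m_2}\,\sG\cdots\sG\,p_{m_N}|R\rangle\,.
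\end{equation}
With $\bar p_m=[\sD,p_m]$, the following relations hold:
\begin{align}
\sum_{n,n'}p_n\,\sG\,p_{n'}\;Q_2(nn',mm')&=\bar p_m\,\sG\,p_{m'}-p_m\,\sG\,\bar p_{m'}\,,\label{eq:alg1}\\
\sum_n\langle L|\,p_n\,Q_L(n,m)&=-\langle L|\,\bar p_m\,,\label{eq:alg2}\\
\sum_np_n|R\rangle\,Q_R(n,m)&=\bar p_m|R\rangle\,.\label{eq:alg3}
\end{align}
Relation \eqref{eq:alg3} is the second equation in \eqref{eq:actres}. Relation \eqref{eq:alg2} follows from the first equation in \eqref{eq:actres} and from \eqref{eq:ex1} with $g=U_L$. For \eqref{eq:alg1}, apply the left-hand side to $f\in\cO_l$ and write $\cM=\cM^{x,\nu}_{\nu^lb,\nu^l\ka_R}$. By \eqref{eq:actbulk} the result is
\[
\cM\Big[\,[\cD_{\nu t,\nu},p_m(x)]\,A(x)A(t)p_{m'}(t)f(t)\Big]+p_m(x)A(x)\,\cM\Big[f\;[\cC_{x,\nu},p_{m'}]\,A\Big]\,.
\]
The first term is $\bar p_m\sG p_{m'}f$ by \eqref{eq:ex2}, and the second is $-p_m\sG\bar p_{m'}f$ by \eqref{eq:ex1}.

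When \eqref{eq:alg1}--\eqref{eq:alg3} are inserted into $\sum_{\vn}\tilde\mu(\vn)Q(\vn,\vm)$, the term with a bar on site $i$ appears once with each sign. The sum therefore vanishes. Infinite sums may be moved inside \eqref{eq:mpa} because all operators are continuous. Continuity also bounds $|\tilde\mu(\vm)|$ by $C\prod_i\sup_{|t|\le r}|p_{m_i}(t)|$ for some $r<\varrho$, which gives the estimate in \eqref{eq:stat}. Finally, $\sum_{\vm}\tilde\mu(\vm)=Z_N\ge1$, since the moments of $\bM$ and the Taylor coefficients of the $W_i$ are non-negative. By Section~\ref{sec:stat}, this proves Theorem~\ref{thm:main} for $a<\varrho$.

If $\ka_L=\nu$, then $\langle L|=\langle L'|\sG$ with $\langle L'|f=f(a)/A(a)$. The operators $X_m=\sG p_m$ and $\bar X_m=\sG\bar p_m$ then satisfy the matrix product relations in their usual form. For $\nu=q$ this gives a matrix product solution of the MADM, as asked for in \cite{FS}.

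\subsection{Continuation in the left parameter}\label{sec:cont}
It remains to treat $\varrho\le a<1$, which can only occur when $\theta>1$. Let $\cO'$ be the space of functions $F(t)/(\theta t)_\infty$ with $F$ holomorphic in the unit disc. It contains $U_R$, and it is spanned by the holomorphic functions together with the finitely many functions $(1-\theta q^kt)^{-1}$ with $\theta q^k>1$.

The function $1/w_{\ka\si}(n)$ is a constant multiple of $(\ka\si u)_\infty/(qu)_\infty$ at $u=q^n$. Hence $1/w_{\ka\si}(n)=\sum_{i\ge0}c_iq^{in}$ with $\sum_i|c_i|<\infty$. For $0<y\le b$ and small $x$, equation \eqref{eq:M} then gives
\[
\cM^{x,\ka}_{y,\si}\big[(1-\theta q^kt)^{-1}\big]=\sum_{i\ge0}c_i\,A_\si(\theta q^{k+i}x)\,A_\ka(\theta q^{k+i}y)\,,
\]
which lies in $\cO'$ as a function of $x$. Thus every functional in \eqref{eq:ops} maps $\cO'$ continuously to $\cO'$. It follows that $\hat\mu_a(\vm)=(\theta a)_\infty\,\tilde\mu(\vm)$ extends holomorphically to $|a|<1$ and obeys the estimate in \eqref{eq:stat} locally uniformly in $a$.

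The right-hand side of the first equation in \eqref{eq:actres} is holomorphic for $|a|,|t|<1$. So, for fixed $m$, the entries $Q_L(n,m)$ are holomorphic in $a$ and are $O(r^{-n})$ for every $r<1$, locally uniformly. The other rates do not depend on $a$. The identity theorem now shows that $\hat\mu_a$ solves \eqref{eq:stat} for all $|a|<1$.

Given $a_0\in(0,1)$, divide $\hat\mu_a$ by the highest power of $a-a_0$ that divides all its components. By the maximum principle the estimate survives, so at $a_0$ we obtain a non-zero solution of \eqref{eq:stat}. By Section~\ref{sec:stat} it is a multiple of the stationary distribution, and in particular its total mass is not zero. This completes the proof of Theorem~\ref{thm:main}.

\section{Equilibrium, finite mixtures and the current}\label{sec:current}
From now on we assume $a<\varrho$, and we write
\begin{equation}
\beta=\frac b{\ka_R},\qquad \Pi=\prod_{i=0}^N\ka_i,\qquad z=\frac{\Pi\beta}a\,.
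\end{equation}
For the MADM, $\beta$ is the parameter $\beta_R$. For an integer $K\ge0$ we have
\begin{equation}\label{eq:hahn}
\cM^{x,\ka}_{\si xq^K,\,\si}[f]=\sum_{n=0}^K\frac{w_\ka(n)\,w_\si(K-n)\,\si^n}{w_{\ka\si}(K)}\,f(xq^n)\,.
\end{equation}
To see this, take $f=g_m$ and use $w_\ka(n)(\ka q^n)_m=(\ka)_mw_{\ka q^m}(n)$ and $A_\tau(\si u)A_\si(u)=A_{\tau\si}(u)$. The right-hand side becomes $x^m(\ka)_m(\ka\si q^K)_m/(\ka\si)_m$, which is $I_{m,0}$. Applying \eqref{eq:hahn} at every site gives, on the line $\beta=aq^K$,
\begin{equation}\label{eq:finite}
\bM[F]=\frac1{w_\Pi(K)}\sum_{0=n_0\le n_1\le\dots\le n_{N+1}=K}\ \prod_{i=0}^Nw_{\ka_i}(n_{i+1}-n_i)\,\ka_i^{n_i}\;F(aq^{n_1},\dots,aq^{n_N})\,.
\end{equation}
The case $K=0$ is the equilibrium line of \cite{FS}, where $\mu_N(\vm)=\prod_ip_{m_i}(a)$. For general $K$ the steady state is a convex combination of $\binom{N+K}K$ product measures. These lines are the analogue of the finite-dimensional representations of the ASEP algebra \cite{ER}. They accumulate at $\beta=0$, and we now use this to compute the current for all $\beta$.

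Let $N\ge2$ and let $J_N$ be the mean stationary particle current across a bond $(i,i+1)$. With $\Psi(t)=\sum_{k\ge1}kt^k/(1-q^k)$, equations \eqref{eq:main} and \eqref{eq:shift} give
\begin{equation}\label{eq:Jdef}
Z_NJ_N=\bM\Big[\big(\Psi(t_i)-\Psi(\nu t_{i+1})\big)\prod_{j=1}^NW_j(t_j)\Big]\,.
\end{equation}
The current of the homogeneous product measure with parameter $t$ is $J(t)=\Psi(t)-\Psi(\nu t)$. Define $d_0=1$ and, for $k\ge1$,
\begin{equation}\label{eq:d}
d_k=\frac{(1-\nu a^2q^{2k-1})\,(\nu a^2)_{k-1}}{(q,\nu a\beta)_k}\ \prod_{j=0}^{k-1}\Big(\frac\beta a-q^j\Big)\ \prod_{i=0}^N\ka_i^k\,\frac{(a,\nu a/\ka_i)_k}{(\nu a,\ka_ia)_k}\,.
\end{equation}

\begin{theorem}\label{thm:current}
Let $N\ge2$ and $a<\varrho$. If $z<1$, which holds for all large $N$, then
\begin{equation}\label{eq:ZJ}
Z_N=\frac{(\ka_Ra,\nu a,\nu a\beta,z)_\infty}{(b,\nu\beta,\nu a^2,\Pi)_\infty}\,\prod_{i=1}^NW_i(a)\;\sum_{k\ge0}d_k,\qquad
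J_N=\frac{\sum_{k\ge0}d_k\,J(aq^k)}{\sum_{k\ge0}d_k}\,.
\end{equation}
If $z\ge1$, choose $l$ with $zq^l<1$ and let $S$ be the shift $(Sx)_k=x_{k-1}$, with $x_{-1}=0$. Then \eqref{eq:ZJ} holds with $(z)_\infty$ replaced by $(zq^l)_\infty$, after applying $\prod_{j=0}^{l-1}(1-zq^jS)$ to the sequence of terms in each sum.
\end{theorem}
\begin{proof}
First let $\beta=aq^K$. Put $\rho_i=a$ and $\rho_i'=\nu a/\ka_i$, so that $\ka_i\rho_i\rho_i'=\nu a^2$ on every bond. Since
\[
W_i(aq^n)=W_i(a)\,\frac{(\rho_i,\rho_i')_n}{(\ka_{i-1}\rho_{i-1},\ka_{i-1}\rho'_{i-1})_n}\,,
\]
equation \eqref{eq:finite} gives $Z_N=\prod_iW_i(a)\,(q,\ka_Ra,\nu a)_K\,B_K/(\Pi)_K$, where
\begin{equation}\label{eq:chain}
B_K=\sum_{0=n_0\le\dots\le n_{N+1}=K}\ \prod_{i=0}^N\frac{(\rho_i,\rho_i')_{n_i}\,\ka_i^{n_i}\,w_{\ka_i}(n_{i+1}-n_i)}{(\ka_i\rho_i,\ka_i\rho_i')_{n_{i+1}}}\,.
\end{equation}
This is the result of $N+1$ applications of Bailey's lemma \eqref{eq:bailey}, with $v=\nu a^2$, to the unit pair \eqref{eq:unit}. Hence
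\begin{equation}\label{eq:single}
B_K=\sum_{k=0}^K\frac{\alpha_k}{(q)_{K-k}(\nu a^2)_{K+k}}\prod_{i=0}^N\ka_i^k\,\frac{(\rho_i,\rho_i')_k}{(\ka_i\rho_i,\ka_i\rho_i')_k}=\frac1{(q,\nu a^2)_K}\sum_{k\ge0}d_k\,.
\end{equation}
With $(x)_K=(x)_\infty/(x\beta/a)_\infty$ we obtain the formula for $Z_N$.

The first equality in \eqref{eq:single} remains valid if on the bond $(i,i+1)$ we replace $\rho_i=\rho_i'=a$ by $\rho_i=ae^\varepsilon$ and $\rho_i'=ae^{-\varepsilon}$. Since $(xe^\varepsilon,xe^{-\varepsilon})_\infty=(x)_\infty^2\big(1-\varepsilon^2\Psi(x)+O(\varepsilon^4)\big)$, this multiplies the summands in \eqref{eq:chain} and \eqref{eq:single} by
\[
1+\varepsilon^2\big(\Psi(aq^{n_i})-\Psi(\nu aq^{n_{i+1}})-J(a)\big)\qquad\text{and}\qquad 1+\varepsilon^2\big(J(aq^k)-J(a)\big)\,,
\]
respectively, up to $O(\varepsilon^4)$. Comparing the terms of order $\varepsilon^2$ with \eqref{eq:Jdef} gives the formula for $J_N$.

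Now $Z_N$ and $Z_NJ_N$ are holomorphic in $b$ for $|b|<\varrho$. The bound $|d_k|\le C\,\Pi^k\prod_{j<k}(|\beta|/a+q^j)$ shows that the series in \eqref{eq:ZJ} are holomorphic on the part of this disc where $|z|<1$. The formulas for $Z_N$ and $Z_NJ_N$ hold at the points $\beta=aq^K$, which accumulate at $0$, and therefore they hold for all $|z|<1$.

For $|z|<1$, the operator $\prod_{j<l}(1-zq^jS)$ multiplies both sums by $(z)_l$. For $\beta\ne0$ and large $k$, the terms of either sum are $z^k$ times a function of $q^k$ that is holomorphic at the origin. The operator annihilates $z^kq^{jk}$ for $j<l$, so the new terms are $O(|zq^l|^k)$, locally uniformly in $b\ne0$. The identity theorem gives the last claim.
\end{proof}

Adding a site multiplies $d_k$ by $\nu^k(a)_k^2/(\nu a)_k^2$, which is strictly decreasing in $k$. Thus, as $N\to\infty$,
\begin{equation}\label{eq:asym}
J_N=J(a)-d_1\Big(\frac a{(1-a)^2}-\frac{\nu a}{(1-\nu a)^2}\Big)+o(\xi^N),\qquad \xi=\nu\Big(\frac{1-a}{1-\nu a}\Big)^2\,,
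\end{equation}
where $d_1$ is a constant multiple of $\xi^N$. For the standard reservoirs this constant vanishes only on the line $\beta=a$.

\section{The steady state of a long chain}\label{sec:long}
According to \eqref{eq:asym}, the limiting current does not depend on the right reservoir. The same is true of the measure itself away from the right end, uniformly over all configurations.

\begin{theorem}\label{thm:long}
Let $a<\varrho$, and choose $\ell_0\ge2$ with $\nu^{\ell_0-1}b<a$. There is a constant $C$ such that, for all $N\ge\ell\ge\ell_0$ and all $\vm\in\mathbb N_0^N$,
\begin{equation}\label{eq:long}
e^{-C\nu^\ell}\le\frac{\mu_N(\vm)}{p_{m_1}(a)\cdots p_{m_{N-\ell}}(a)\;\mu_\ell(m_{N-\ell+1},\dots,m_N)}\le e^{C\nu^\ell}\,.
\end{equation}
\end{theorem}
\begin{proof}
Let $l\ge\ell_0-1$, $y=\nu^lb$ and $\si=\nu^l\ka_R$. We isolate the term $j=n$ in \eqref{eq:M} and bound the others by a geometric series. For all $n$ and $\ka$ this gives
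\[
(\si)_\infty\le a^{-n}\,\cM^{a,\ka}_{y,\si}[t^n]\le1+\frac1{(q)_\infty^2(\ka_R)_\infty}\,\frac y{a-y}\,.
\]
Hence, uniformly over all $f$ with non-negative Taylor coefficients,
\begin{equation}\label{eq:eval}
\cM^{a,\ka}_{y,\si}[f]=f(a)\,e^{O(\nu^l)}\,.
\end{equation}
Define $F_N=W_Np_{m_N}$ and $F_i=W_i\,p_{m_i}\,\cM_{i+1}[F_{i+1}]$, so that $Z_N\mu_N(\vm)=\cM_1[F_1]$. For $N\ge2$ the ratio $W_i/A$ equals $A_{\ka_{i-1}}$ if $i<N$ and $U_R$ if $i=N$. So every $F_i$ has non-negative Taylor coefficients. Applying \eqref{eq:eval} to $\cM_1,\dots,\cM_{N-\ell+1}$ in turn, we get
\[
Z_N\,\mu_N(\vm)=e^{O(\nu^\ell)}\,F_{N-\ell+1}(a)\prod_{i=1}^{N-\ell}W_i(a)\,p_{m_i}(a)\,.
\]
Up to a factor independent of $\vm$, the number $F_{N-\ell+1}(a)$ is the same function of the last $\ell$ occupation numbers for every $N\ge\ell$. Comparing with the case $N=\ell$ shows that the ratio in \eqref{eq:long} is a constant times $e^{O(\nu^\ell)}$. Its numerator and denominator are both probability distributions, so the constant is $e^{O(\nu^\ell)}$ as well.
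\end{proof}

Every event on the first $N-\ell$ sites therefore has the same probability as for independent variables with law $p_m(a)$, up to the factor $e^{\pm C\nu^\ell}$. This includes events of exponentially small probability. Moreover, the law of any fixed number of sites at the right end converges in total variation as $N\to\infty$. In contrast with the open ASEP, the standard reservoirs produce a single bulk phase on the whole square $0<a,b<1$.

\section{Conclusion}\label{sec:con}
We have obtained the steady state of the open q-Hahn process for every spin and all boundary parameters, in the nested form \eqref{eq:main}, the positive form \eqref{eq:positive} and the matrix product form \eqref{eq:mpa}. The exact current and the structure of long chains follow from it.

Two points remain open for the enlarged family \eqref{eq:general}. First, Theorems~\ref{thm:current} and~\ref{thm:long} assume $a<\varrho$, which is a restriction when $\ka_R<\nu$. Second, we expect these reservoirs to arise from the general solution of the reflection equation, see \cite{ML,F22} and the recent work \cite{GK,CFG}. We have not proved this, and none of our results relies on it.

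\appendix
\section{Formulas from q-calculus}\label{app:q}
The series in \eqref{eq:wA} is the q-binomial theorem. We use the q-Gauss sum \cite[(1.5.1)]{GR} as the following identity of power series in $\la$:
\begin{equation}\label{eq:gauss}
\frac{A_\tau(\la t)}{A_\tau(\la y)}=\sum_{n\ge0}\frac{(\tau)_n\,\la^n}{(q,\tau\la y)_n}\prod_{k=0}^{n-1}(t-q^ky)\,.
\end{equation}
Two sequences $(\alpha_n,B_n)$ form a Bailey pair with parameter $v$ if $B_n=\sum_{k=0}^n\alpha_k/\big((q)_{n-k}(v)_{n+k}\big)$ for all $n$. Bailey's lemma \cite{And} states that, whenever $\ka\rho\rho'=v$, a new pair is given by
\begin{equation}\label{eq:bailey}
\alpha_n'=\frac{(\rho,\rho')_n\,\ka^n}{(\ka\rho,\ka\rho')_n}\,\alpha_n,\qquad B_n'=\sum_{j=0}^n\frac{(\rho,\rho')_j\,\ka^j\,w_\ka(n-j)}{(\ka\rho,\ka\rho')_n}\,B_j\,.
\end{equation}
The unit pair is
\begin{equation}\label{eq:unit}
B_n=\delta_{n,0},\qquad\alpha_0=1,\qquad\alpha_n=(-1)^nq^{\binom n2}\,\frac{(1-vq^{2n-1})\,(v)_{n-1}}{(q)_n}\quad(n\ge1)\,.
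\end{equation}

\section{Proof of the reservoir relations}\label{app:res}
We prove Proposition~\ref{prop:res} and \eqref{eq:actres} for both ends at once. At the left end let $\ka=\ka_L$, $\cK=\cC_{a,\ka_L}$ and $U=U_L$, and at the right end let $\ka=\ka_R$, $\cK=\cD_{b,\ka_R}$ and $U=U_R$. Put $c=U/A$ and $V=(\cK U)/U$. By \eqref{eq:genC} and \eqref{eq:genD},
\[
c_L=\frac{(\ka_Lt)_\infty}{(\nu t)_\infty},\quad V_L=\Phi(a)-\Phi(\ka_Lt),\qquad\quad c_R=\frac{(t)_\infty}{(\theta t)_\infty},\quad V_R=\Phi(\theta b)-\Phi(\theta t)\,.
\]
The functions $c$, $1/c$ and $V$ are holomorphic in the disc $|t|<1$ at the left end and $|t|<\varrho$ at the right end, and this disc contains $y$. Define
\[
\mathcal B=c^{-1}(\cK-V)\,c,\qquad \mathcal B(n,m)=[t^n]\,\mathcal B\,t^m,\qquad\tilde Q(n,m)=\frac{w(m)}{w(n)}\,\mathcal B(n,m)\,.
\]
By construction $\tilde Q$ satisfies \eqref{eq:actres}. We show that it is the matrix \eqref{eq:general}.

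\paragraph{Diagonal entries.} We have $\mathcal BA=0$, so by continuity the rows of $\tilde Q$ sum to zero. For $r>y$ inside the disc, let $\|f\|=\sum_n|f_n|r^n$. This norm is submultiplicative and $\|\cK t^n\|=O((n+1)r^n)$. Hence $\|\mathcal Bt^m\|=O((m+1)r^m)$, and $\tilde Q(m,m)=O(m+1)$.

\paragraph{Insertion rates.} Let
\[
\Omega(u)=\frac{(\ka u)_\infty}{(qu)_\infty}=\sum_{i\ge0}\frac{(\ka/q)_i}{(q)_i}\,q^iu^i,\qquad\gamma_d=\frac{(q)_{d-1}}{(\ka)_d}=\sum_{j\ge0}\frac{q^{jd}}{\Omega(q^j)}\quad(d\ge1)\,.
\]
Both series are instances of the q-binomial theorem. Directly from \eqref{eq:wA} one finds $\varphi_\ka(d,d)=\gamma_d$ and, for $i\ge1$,
\[
\varphi_\ka(i+d,d)-\varphi_\ka(i-1+d,d)=\gamma_{d+i}\,[u^i]\,\Omega(u)\,.
\]
Summing over $i$ gives $\cK t^m\equiv\Omega(t/y)\sum_{k<m}\gamma_{m-k}\,y^{m-k}t^k$ modulo $t^m$. By linearity and continuity, every holomorphic $f=O(t^m)$ satisfies
\[
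\cK f\equiv\Omega(t/y)\sum_{j\ge0}\frac{f(yq^j)}{\Omega(q^j)}\sum_{k<m}\Big(\frac t{yq^j}\Big)^k\pmod{t^m}\,.
\]
Take $f=c\,t^m$ and note that $E(u)=\Omega(u)/c(yu)$. This shows that $\tilde Q(n,m)$ is given by the first formula in \eqref{eq:general} for $n<m$.

\paragraph{Extraction rates.} We show that $\mathcal B$ commutes with a tridiagonal matrix. We work with formal power series in $t$ and $y$. This is allowed because $\cK$ preserves the total degree and the entries $\mathcal B(n,m)$ converge at our value of $y$.

At the left end define
\[
\cT_0f=\frac{af(t)-(a-\ka t)f(qt)}{\ka t},\qquad\cT=\cT_0+t\,(1-\ka\cT_0)\,.
\]
Since $(a-\ka t)g_m(qt)=g_{m+1}(t)$, we have $\cT_0g_m=q^mg_m$. So $\cT_0$ commutes with $\cK$, and \eqref{eq:comm} gives $[\cK,\cT]f=(a-\ka t)f(qt)$. At the right end define
\[
\cT_0f=\frac{bf(t)+(t-b)f(t/q)}t,\qquad\cT=\cT_0+\frac\theta q\,t\,(\ka-\cT_0)\,.
\]
Here $(t-b)h_n(t/q)=q^{-n}h_{n+1}(t)$, so $\cT_0h_n=q^{-n}h_n$ and $[\cK,\cT]f=(\theta/q)(t-b)f(t/q)$. In both cases the identity $\Phi(x)-\Phi(qx)=x/(1-x)$ shows that $[V,\cT]$ is given by the same expression as $[\cK,\cT]$. Hence $\mathcal B$ commutes with $T=c^{-1}\cT c$.

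The operator $T$ is tridiagonal in the monomial basis. Its off-diagonal entries are
\[
T(n-1,n)=\chi_n\,\zeta\,(1-q^n),\qquad T(n,n-1)=\chi_n\,(1-\nu q^{n-1})\,,
\]
with $\chi_n=1$ at the left end and $\chi_n=-q^{-n}$ at the right end. It is therefore symmetric for the pairing $\langle f,g\rangle=\sum_nf_ng_n\zeta^n/w(n)$ between polynomials and power series. Moreover, $t^n=P_n(T)1$ for some polynomial $P_n$. Thus
\[
\langle t^n,\mathcal Bt^m\rangle=\langle P_n(T)P_m(T)1,\mathcal B1\rangle
\]
is symmetric in $n$ and $m$. This says that $w(n)\zeta^n\tilde Q(n,m)$ is symmetric, which is the second formula in \eqref{eq:general}.

\paragraph{Positivity and the standard case.} We have $E(u)/(1-u)=\exp\sum_{k\ge1}e_ku^k/\big(k(1-q^k)\big)$, where at the left and right end, respectively,
\begin{align*}
e_k&=1+(\ka a)^k-\ka^k-(\nu a)^k>(1-\ka^k)(1-a^k)>0\,,\\
e_k&=1+b^k-\ka^k-(\theta b)^k>(1-\ka^k)\big(1-(\theta b)^k\big)>0\,.
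\end{align*}
So $E(u)/(1-u)$ has positive Taylor coefficients. Those of $(1-u)/(1-q^{-j}u)$ are non-negative, and $E(q^j)>0$. Hence all rates in \eqref{eq:general} are positive. Finally, if $\ka=\nu$ then $c=1$, so $\mathcal B(n,n+k)=\varphi(n+k,k)\,y^k$. Together with the second formula in \eqref{eq:general}, this gives \eqref{eq:standard}.

\section{Reduction to the MADM}\label{app:madm}
The Jackson integral satisfies $\int_x^yt^n\,\mathrm d_qt=(1-q)(y^{n+1}-x^{n+1})/(1-q^{n+1})$. Comparison with \eqref{eq:M} shows that $\int_x^yf\,\mathrm d_qt=(y-x)\,\cM^{x,q}_{y,q}[f]$. Testing on $f=g_m$ with \eqref{eq:I} gives
\[
\cM^{x,\ka}_{y,\si}[h_lf]=I_{0,l}\;\cM^{x,\ka}_{q^ly,\,q^l\si}[f]\,.
\]
With $\ka=\si=q$, $y=b$ and $h_l(t)=\prod_{k<l}(t-q^kb)$, these two identities combine to
\[
\int_x^bh_l(t)f(t)\,\mathrm d_qt=-\frac{1-q}{1-q^{l+1}}\,h_{l+1}(x)\;\cM^{x,q}_{q^lb,\,q^{l+1}}[f]\,.
\]
Applying this to $t_N,t_{N-1},\dots,t_1$ with $l=0,1,\dots,N-1$ and $b=q\beta_R$ proves \eqref{eq:madm}.

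\end{document}
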